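\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newcommand{\gen}[1]{\partial_{#1}}
\newcommand{\CC}{\mathbb C}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}}

\begin{document}

\par\noindent{\LARGE\bf Abelian Lie symmetry algebras and linearizability of
multidimensional quasilinear evolution equations\par}

\vspace{8mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
We study abelian Lie symmetry algebras of nondegenerate second-order quasilinear
evolution equations in $n$ space variables. Such an equation is linearizable if and
only if it admits an abelian algebra of time-preserving symmetries whose spatial
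$2$-jets span at least $n(n+1)/2+2$ dimensions. An abelian algebra of dimension at
least $2^{n-1}+3$, or of rank one and dimension at least $2^{n-1}+1$, forces the symbol
to be independent of the gradient in some complex direction. All three constants are
sharp. For $n=2$ we list all abelian symmetry algebras. Dimension five is reached
exactly by the linear equations and by two explicit families, which disprove an earlier
linearizability criterion.}\par\vspace{4mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Point symmetries are a practical means of recognizing a linear equation written in
unsuitable variables, because the superposition principle survives every change of
variables as an abelian symmetry algebra.

Our aim is to determine what commuting symmetries imply for the class $\mathcal L_n$ of
equations
\begin{equation}\label{eq}
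u_t=F^{ij}(t,x,u,p)\,u_{ij}+K(t,x,u,p),\qquad F^{ij}=F^{ji},\qquad \det(F^{ij})\neq0 .
\end{equation}
Here $x=(x_1,\dots,x_n)$, $p_i=u_i=\partial u/\partial x_i$, and repeated indices are
summed. The symbol $(F^{ij})$ may have any signature. For $n=2$ we write
\begin{equation}\label{eq2}
u_t=Fu_{xx}+Gu_{yy}+Hu_{xy}+K,\qquad FG-H^2/4\neq0 .
\end{equation}

In \cite{BLZ}, Basarab-Horwath, Lahno and Zhdanov carried out the group classification
of $\mathcal L_1$ by reducing Lie algebras of vector fields to canonical forms. The
method was applied to third-order equations in one space variable in \cite{BGL,BG},
where an abelian algebra of dimension four, or of dimension three and rank one, is shown
to imply linearizability. For general differential equations, Kumei and Bluman \cite{KB}
characterized linearizability by an infinite-parameter symmetry group of a prescribed
form. An algorithmic version of their test is given in \cite{MRH}.

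In \cite{BC}, the work closest to ours, Bakhshandeh-Chamazkoti considered the class
\eqref{eq2}. The main result stated there is that an abelian symmetry algebra of
dimension at least five, or of rank one and dimension at least three, makes the equation
linearizable. Both statements are false. The equation
\begin{equation}\label{ex1}
u_t=u_{xx}+u_{xy}+u_{yy}+u_y^2
\end{equation}
admits $\varphi(t,x)\gen u$ for every solution of $\varphi_t=\varphi_{xx}$, and we show
that it is not linearizable. In \cite{BC} the dependence of the coefficients on $u_y$ is
lost when the algebra $\langle\gen u,x\gen u,\varphi(t,x)\gen u\rangle$ is imposed.
Restoring it does not complete the picture. The equation
\begin{equation}\label{ex2}
u_t=u_{xx}+2uu_{xy}+(1+u^2)u_{yy}
\end{equation}
admits the commuting fields $\chi\gen y+\chi_x\gen u$ for all solutions of
$\chi_t=\chi_{xx}$, although it has no two-dimensional symmetry algebra of rank one.

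We replace the criterion of \cite{BC} by three sharp results, two of which hold for
every $n$.
\begin{itemize}
\item Linearizability is \emph{equivalent} to the existence of $n(n+1)/2+2$ commuting
time-preserving symmetries with independent spatial $2$-jets at a point
(Theorem~\ref{thmA}). No assumption on their rank is needed. For $n=2$ this number is five.
\item Dimension at least $2^{n-1}+3$, or at least $2^{n-1}+1$ in rank one, forces the
symbol to be independent of the gradient in some complex direction
(Theorem~\ref{thmB}). For $n=2$ these thresholds are five and three.
\item For $n=2$ we find all equations that reach these two thresholds and decide which
of them are linearizable (Theorems~\ref{thmC} and~\ref{thmD}).
\end{itemize}
The reduction to canonical forms follows \cite{BLZ,BGL,BC}. Estimating a solution space
by its leading Taylor terms and its complex characteristics is a standard technique; see
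\cite{KL}.

Section 2 describes the admissible transformations and two of their invariants.
Section~3 contains the determining equations and their consequences for leading terms.
In Section 4 we prove the main theorems and tabulate the two-dimensional equations.

\section{Equivalence groupoid}

All functions are real analytic. An equation is given on a box $\Omega=D\times P$, with
$D$ in the space of $(t,x,u)$ and $P$ in the space of $p$. Its symmetries are vector
fields on $D$. The \emph{rank} of a Lie algebra of such fields is the largest dimension
of the span of their values at a point. Restriction to a smaller box changes neither
dimension nor rank, and we shrink $\Omega$ whenever needed. Our arguments apply in any
sub-box, so each normal form below holds near every point of an open dense subset of
$\Omega$. An equation is \emph{linearizable} if, near some point, a point transformation
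maps it to a linear, possibly inhomogeneous, equation in $\mathcal L_n$.

The following description of the equivalence groupoid is known for $n=1$ \cite{BLZ,PS},
and the form \eqref{tr} is given for $n=2$ in \cite{BC}. We write $D_i$ for total
derivatives.

\begin{theorem}\label{equiv}
A point transformation maps an equation in $\mathcal L_n$ to an equation in
$\mathcal L_n$ if and only if it has the form
\begin{equation}\label{tr}
t'=T(t),\qquad x'=X(t,x,u),\qquad u'=U(t,x,u),
\end{equation}
with $\det(D_iX^j)\ne0$ at the points considered. The new symbol is
\begin{equation}\label{symb}
F'^{jl}=T_t^{-1}F^{ik}\,D_iX^j\,D_kX^l .
\end{equation}
\end{theorem}

\begin{proof}
Put $x_0=t$ and $Z=(Z^0,\dots,Z^n)=(T,X)$, with no restriction on $T$ for the moment.
Differentiating $D_\mu U=u'_\rho D_\mu Z^\rho$ gives
\begin{equation}\label{second}
u'_{\rho\sigma}D_\mu Z^\rho D_\nu Z^\sigma=\Delta\,u_{\mu\nu}+\cdots,\qquad
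\Delta=U_u-u'_\rho Z^\rho_u,
\end{equation}
where the dots denote terms of order at most one. The Jacobian of the transformation
equals $\Delta\det(D_\mu Z^\rho)$, so both factors are nonzero. For a fixed $1$-jet, each
equation is an affine hyperplane in the space of second derivatives. Hence
$F^{ik}D_iZ^\rho D_kZ^\sigma$ is proportional to the symbol of the target equation, which
vanishes for $\rho=0$. The matrices $(D_kZ^\sigma)$ and $(F^{ik})$ have rank $n$, so
$T_{x_i}+T_up_i=0$ for all $p$. Thus $T=T(t)$.

Conversely, if $T=T(t)$, then $T_tu'_{t'}=\Delta u_t+U_t-u'_jX^j_t$. Together with
\eqref{second}, this gives an equation of the form \eqref{eq} with the symbol \eqref{symb}.
\end{proof}

\begin{corollary}
Every Lie symmetry of \eqref{eq} has the form
$Q=\tau(t)\gen t+\xi^i(t,x,u)\gen i+\varphi(t,x,u)\gen u$, where $\gen i=\gen{x_i}$.
\end{corollary}

We call $Q$ \emph{vertical} if $\tau=0$. Throughout, $A$ is an abelian symmetry algebra
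and $A_0$ is its subalgebra of vertical fields. Commuting fields $\tau(t)\gen t$ are
proportional, so $A_0$ has codimension at most one in $A$.

\begin{definition}
Restrict the fields of $A_0$ to a slice $t=t_0$ and take their $\ell$-jets at a point
$(x_0,u_0)$. We denote by $d_\ell(A)$ the largest dimension, over all points of $D$, of
the resulting space of \emph{spatial $\ell$-jets}.
\end{definition}

\begin{definition}
A \emph{linear direction} at a point $(t,x,u)$ is a nonzero complex covector
$\omega=\omega_idx_i+\omega_0du$ for which
\[
F^{ij}(t,x,u,p)\,(\omega_i+\omega_0p_i)(\omega_j+\omega_0p_j)
\]
does not depend on $p$.
\end{definition}

The number $d_\ell(A)$ is attained on an open dense set and is invariant under
\eqref{tr}. The expression in the second definition is the symbol evaluated on the
restriction of $\omega$ to the hyperplane $du=p_idx_i$. By \eqref{symb}, the
transformations \eqref{tr} therefore preserve linear directions. If the symbol does not
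depend on $p$, as for a linear equation, the linear directions are exactly the nonzero
covectors with $\omega_0=0$.

\begin{lemma}\label{canon}
Let $A_0$ have rank $r\ge1$, and put $s=r-1$, $m=n-s$ and $z=(x_1,\dots,x_m)$. After a
transformation \eqref{tr}, $A_0$ contains $\gen{m+1},\dots,\gen n,\gen u$, and all its
elements have the form
\begin{equation}\label{vf}
Q=\sum_{a>m}\xi^a(t,z)\gen a+\varphi(t,z)\gen u .
\end{equation}
The functions $F^{ij}$ and $K$ depend only on $(t,z,p)$. If $A\ne A_0$, we may also
assume that $A=\langle\gen t\rangle\oplus A_0$ and that all these functions are
independent of $t$.
\end{lemma}

\begin{proof}
At a generic point of $\Omega$, choose $Q_1,\dots,Q_r\in A_0$ with independent values
and with $Q_r$ transversal to the hyperplane $du=p_idx_i$. Rectify these commuting fields
simultaneously to $\gen{m+1},\dots,\gen n,\gen u$, keeping their first integral $t$ as a
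coordinate. Transversality gives $\det(D_iX^j)\neq0$. If some $Q_0\in A$ has $\tau\ne0$,
rectify it together with them, using $T=\int dt/\tau$.

Every element of $A_0$ is a combination of $Q_1,\dots,Q_r$ with variable coefficients.
By commutativity, these coefficients are invariant under all the rectified translations.
So are $F^{ij}$ and $K$, since the translations are symmetries.
\end{proof}

\section{The symmetry condition}

We use the coordinates of Lemma~\ref{canon}, and the indices $\alpha,\beta$ run from $1$
to $m$. The field \eqref{vf} is identified with the $\mathbb R^r$-valued function
$f=(\xi^{m+1},\dots,\xi^n,\varphi)$. We put $\xi^\alpha=0$ and write its characteristic as
\[
\pi_pf=\varphi-\xi^kp_k .
\]
Derivatives of $\pi_pf$ in $t$ and $z$ are taken with $p$ fixed. The functionals $\pi_p$,
$p\in P$, have no common kernel.

\begin{proposition}
The field \eqref{vf} is a symmetry if and only if
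\begin{align}
&(\pi_pf)_\alpha\,F^{ij}_{p_\alpha}=\xi^i_\alpha F^{\alpha j}+\xi^j_\alpha F^{i\alpha},
\label{S1}\\
&\pi_pf_t=F^{\alpha\beta}(\pi_pf)_{\alpha\beta}+K_{p_\alpha}(\pi_pf)_\alpha .\label{S2}
\end{align}
\end{proposition}

\begin{proof}
By the prolongation formula \cite{Olver}, the coefficients of $\gen{u_t}$, $\gen{u_i}$
and $\gen{u_{ij}}$ in the prolonged field are
\[
\pi_pf_t,\qquad (\pi_pf)_i,\qquad (\pi_pf)_{ij}-\xi^k_iu_{kj}-\xi^k_ju_{ki}.
\]
Apply this field to \eqref{eq} and split with respect to the second derivatives.
\end{proof}

\begin{lemma}\label{rank1}
Let $r=1$, and let $k$ be the generic dimension of the span of the differentials
$d_x\varphi$, $\varphi\gen u\in A_0$. We may assume that $A_0$ contains
$\gen u,x_1\gen u,\dots,x_k\gen u$, and that every $\varphi$ depends only on
$t,x_1,\dots,x_k$. Then $F^{ij}$ and $K$ are independent of $u,p_1,\dots,p_k$. In
particular, the equation is linear if $k=n$.
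\end{lemma}

\begin{proof}
Take $k$ functions $\varphi$ with independent differentials as the new coordinates
$x_1,\dots,x_k$. Then substitute $\varphi=x_i$ into \eqref{S1} and \eqref{S2}.
\end{proof}

Now fix a point $(t_0,z_0)$ and translate $z_0$ to $0$. Consider those $f\in A_0$ for
which $f(t_0,z)=O(|z|^j)$. Let $g_j$ be the complex span of the homogeneous parts of
degree $j$ of these functions $f(t_0,\cdot)$. The spatial $\ell$-jets of $A_0$ at the
point then span a space of dimension $\sum_{j\le\ell}\dim g_j$. Moreover,
\begin{equation}\label{total}
\dim A_0=\sum_{j\ge0}\dim g_j .
\end{equation}
Indeed, if $f(t_0,\cdot)=0$, then \eqref{S2} shows by induction that all $t$-derivatives
of $f$ vanish at $t_0$, so $f=0$.

Let $h_j$ be the space of homogeneous polynomial maps $\CC^m\to\CC^r$ of degree $j$ that
satisfy \eqref{S1} for all $p$, with the coefficients frozen at $(t_0,z_0)$. Then
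$g_j\subset h_j$, and differentiation maps $h_j$ into $h_{j-1}$. Put
\[
N_p=h_1\cap\ker\pi_p,\qquad L_p=F^{\alpha\beta}(t_0,z_0,p)\,\gen\alpha\gen\beta .
\]

\begin{lemma}\label{lead}
For each $p\in P$ the following statements hold.
\begin{enumerate}
\item[(a)] The map $\pi_p$ is injective on $h_j$ for $j\ge2$.
\item[(b)] $\dim N_p\le\binom s2$. If $N_p\ne0$, then $s\ge2$ and the $m\times m$ matrix
$(F^{\alpha\beta}(t_0,z_0,p))$ has rank at most $m-2$.
\item[(c)] For $j\ge2$ there is a linear map $g_j\to h_{j-2}$, $f\mapsto\dot f$,
independent of $p$, such that
\[
R_pf:=\dot f-L_pf\in h_{j-2}\cap\ker\pi_p .
\]
If $A\neq A_0$, then $\dot f=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\in h_j$ and $\pi_pf=0$. The left side of \eqref{S1} then vanishes at this $p$.
Lower indices with the inverse of the constant matrix $\mathsf F=(F^{ij}(t_0,z_0,p))$.
We obtain $\gen i\xi_k+\gen k\xi_i=0$. Thus $\gen l\gen k\xi_i$ is symmetric in $l,k$ and
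skew in $k,i$, so it is zero. This is the classical rigidity of Killing fields \cite{Kob}.
If $j\ge2$, it gives $\xi=0$ and then $\varphi=\pi_pf=0$, which proves (a).

If $j=1$, then $f$ is determined by the matrix $\Xi=(\xi^i_k)$, and $M=\Xi\mathsf F$ is
skew. The first $m$ rows of $M$ vanish, and hence so do its first $m$ columns. Therefore
$M$ is determined by a skew $s\times s$ block, and $\xi^a_\alpha F^{\alpha\beta}=0$. If
$f\ne0$, then $\Xi$ has the rank of $M$, which is at least two. This proves (b).

Finally, let $f\in A_0$ with $f(t_0,z)=O(|z|^j)$, and let $f_j$ be its part of degree
$j$. By \eqref{S2}, $f_t(t_0,z)=O(|z|^{j-2})$, and the part $\dot f$ of degree $j-2$ of
this function satisfies $\pi_p\dot f=\pi_pL_pf_j$ for all $p$. Hence $\dot f$ depends
only on $f_j$, and linearly. Differentiate \eqref{S1} in $t$ at $t_0$. The terms
containing $t$-derivatives of the coefficients are $O(|z|^{j-1})$, so the terms of degree
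$j-3$ give $\dot f\in h_{j-2}$. For $j=2$ this inclusion is trivial. Since
$L_pf_j\in h_{j-2}$, we obtain (c).
\end{proof}

We also need a supply of solutions of linear equations.

\begin{lemma}\label{CK}
Let $\varphi_t=a^{ij}\varphi_{ij}+b^i\varphi_i+c\varphi$ be a linear equation with
$(a^{ij})\ne0$ at a point. On some neighbourhood of this point, its solutions realize
every spatial jet of finite order at the point.
\end{lemma}

\begin{proof}
After a linear change of $x$ we have $a^{11}\ne0$. Every polynomial in $x$ is the initial
value of a formal power series solution. Truncate the Cauchy data of this series on the
hyperplane $x_1=\mathrm{const}$ at degree $\ell$. The Cauchy--Kovalevskaya theorem gives
an analytic solution with the same $\ell$-jet. For a linear equation with polynomial
data, the domain of existence can be chosen independently of the data \cite{John}.
\end{proof}

\section{Abelian Lie algebras as symmetries}

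\begin{theorem}\label{thmA}
Let $n\ge1$ and $\ell\ge2$. An equation \eqref{eq} is linearizable if and only if it
locally admits an abelian symmetry algebra $A$ with
\begin{equation}\label{crit}
d_\ell(A)\ge\binom{n+\ell-1}{\ell}+2 .
\end{equation}
For $\ell=2$ the condition is $d_2(A)\ge n(n+1)/2+2$. If \eqref{crit} holds, then $A_0$
has rank one and the equation is linear in the coordinates of Lemma~\ref{rank1}. For
every $n$ and $\ell$, the criterion fails if the right side is lowered by one.
\end{theorem}

\begin{proof}
Suppose first that $r\ge2$, so that $s\geq1$ and $m\le n-1$. By Lemma~\ref{lead},
\[
\dim g_0=s+1,\qquad \dim g_1\le m+\binom s2,\qquad
\dim g_j\le\binom{m+j-1}{j}\quad(j\ge2).
\]
Since $s+m=n$, we have $\binom s2+\binom{m+1}2=\binom n2-(s-1)m\le\binom n2$. Therefore
\[
d_\ell(A)\le n+1+\binom n2+\sum_{j=3}^{\ell}\binom{n+j-2}{j}=\binom{n+\ell-1}{\ell}+1 .
\]
If $r=1$ and $k\le n-1$, then Lemma~\ref{rank1} gives
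$d_\ell(A)\le\binom{k+\ell}\ell\le\binom{n+\ell-1}\ell$. Thus \eqref{crit} forces $r=1$
and $k=n$, and the equation is linear in those coordinates.

Conversely, a linear equation admits $\varphi\gen u$ for every solution $\varphi$ of its
homogeneous part. By Lemma~\ref{CK}, this algebra has $d_\ell=\binom{n+\ell}\ell$, which
satisfies \eqref{crit}.

For sharpness, consider
\[
u_t=u_{11}+\dots+u_{n-1,n-1}+e^{u_n}u_{nn}.
\]
This equation admits $\gen n$ and all $\varphi\gen u$, where $\varphi$ is a polynomial
solution of the heat equation in $x_1,\dots,x_{n-1}$. These fields commute and give
$d_\ell=\binom{n+\ell-1}\ell+1$. Its linear directions satisfy $\omega_0=\omega_n=0$.
They do not fill a hyperplane, so the equation is not linearizable.
\end{proof}

The next theorem describes what follows from the dimension alone.

\begin{theorem}\label{thmB}
Let $n\geq1$, and let an equation \eqref{eq} admit an abelian symmetry algebra of
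dimension at least $2^{n-1}+3$, or one of rank one and dimension at least $2^{n-1}+1$.
Then it has a linear direction at every point of $D$. Both thresholds are sharp for
every $n$.
\end{theorem}

\begin{proof}
Suppose that some point has no linear direction. We must show that
$\dim A\le2^{n-1}+2$, and that $\dim A\le 2^{n-1}$ in rank one. By compactness of the
space of directions, the points that have a linear direction form a closed set. We may
therefore assume that there are no such points, and also that $A_0\ne0$.

Use the notation of Section 3, and write
$L_p(\zeta)=F^{\alpha\beta}(t_0,z_0,p)\zeta_\alpha\zeta_\beta$. Our assumption implies that
\begin{equation}\label{star}
p\mapsto L_p(\zeta)\ \text{ is nonconstant for every nonzero }\zeta\in\CC^m .
\end{equation}
Fix $p_0\in P$, with $N_{p_0}=0$ if such a point exists. Put
\[
(\varepsilon,L_*)=\begin{cases}(1,L_{p_0})&\text{if }A=A_0,\\(0,0)&\text{if }A\ne A_0,\end{cases}
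\qquad R_*f=\dot f-L_*f .
\]
Then $\dim A=\dim A_0+1-\varepsilon$. Also, $R_*=R_{p_0}$ if $\varepsilon=1$, and $R_*=0$
if $\varepsilon=0$.

We first choose points $p^1,\dots,p^m\in P$ such that the quadrics $q_i=L_{p^i}-L_*$ have
no common nonzero root. This can be done successively. By \eqref{star}, an irreducible
cone of positive dimension lies in the zero set of $L_p-L_*$ only for $p$ in a proper
analytic subset of $P$, so each choice lowers the dimension of the common zero set.

The $q_i$ form a regular sequence. The quotient of the polynomial ring by them therefore
has Hilbert series $(1+\lambda)^m$ \cite{Eis}. Dually, the homogeneous polynomials of
degree $j$ annihilated by all the operators $q_i$ form a space of dimension $\binom mj$.
Since $q_if=R_*f-R_{p^i}f$ and $\pi_{p_0}$ is injective on $g_j$, we obtain
\begin{equation}\label{count}
\dim\{f\in g_j:\ R_*f=R_{p^1}f=\dots=R_{p^m}f=0\}\le\binom mj,\qquad j\ge2 .
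\end{equation}
By Lemma~\ref{lead}, all the maps $R_p$ vanish on $g_j$ for $j\ge4$. Hence
\begin{equation}\label{high}
\dim g_j\le\binom mj,\qquad j\ge4 .
\end{equation}
It remains to control the degrees $j\le3$. We distinguish four cases.

\emph{Case 1: $r=1$.} Here $\pi_p$ is the identity, so $R_p=0$ in all degrees. In
Lemma~\ref{rank1} we have $k\le n-1$, because a linear equation has linear directions.
The elements of $g_j$ depend only on $x_1,\dots,x_k$, and \eqref{star} holds on $\CC^k$.
The count \eqref{count}, with $k$ in place of $m$, gives $\dim g_j\le\binom kj$ for all
$j$. By \eqref{total}, $\dim A_0\le2^{n-1}$. This settles the present case. It also
proves the rank-one statement, since $A=A_0$ when $A$ has rank one and $A_0\ne0$.

\emph{Case 2: $m=0$.} By \eqref{S2} every $f$ is constant, so
$\dim A\le n+2\le2^{n-1}+2$.

\emph{Case 3: $s\ge1$, $m\ge1$ and $N_{p_0}=0$.} Then $\dim g_1\le m$. For $p$ near $p_0$
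we have $N_p=0$, so $R_p$ vanishes on $g_3$. By analyticity it does so for all $p$, and
\eqref{count} gives $\dim g_3\le\binom m3$.

On $g_2$, the map $R_{p_0}$ takes values in the $s$-dimensional kernel of $\pi_{p_0}$ in
$\CC^r$. Hence $V=g_2\cap\ker R_*$ has codimension at most $\varepsilon s$ in $g_2$. We
claim that $\dim V\le\binom m2$.

Otherwise $\pi_{p_0}V$ has codimension at most $m-1$ in the space of quadratic forms. It
therefore meets the $m$-dimensional cone of squares away from the origin. Thus
$\pi_{p_0}f=(\zeta\cdot z)^2$ for some $f\in V$ and $\zeta\ne0$. If $\zeta\cdot v=0$,
then $\gen vf\in N_{p_0}=0$. Consequently $f=(\zeta\cdot z)^2e$, where $e\in\CC^r$ and
$\pi_{p_0}e=1$. For all $p$ we now have
\[
0=\pi_p(R_*f-R_pf)=2\bigl(L_p(\zeta)-L_*(\zeta)\bigr)\,\pi_pe .
\]
Since $\pi_pe\ne0$ near $p_0$, this contradicts \eqref{star} and proves the claim.
Adding the estimates in \eqref{total}, we get
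\[
\dim A\le 2^m+s+\varepsilon s+1-\varepsilon\le2^m+2s\le2^{m+s-1}+2 .
\]
The last inequality holds because $2^m(2^{s-1}-1)\ge2(s-1)$.

\emph{Case 4: $N_p\ne0$ for all $p$.} By Lemma~\ref{lead}(b), $s\ge2$ and $m\ge2$. If
$m=2$, then $L_p=0$ for all $p$, contrary to \eqref{star}. Thus $m\ge3$. Put
$\kappa=\binom s2\ge1$. On $g_3$ each $R_p$ takes values in $N_p$. Lemma~\ref{lead} and
\eqref{count} therefore give
\[
\dim g_1\le m+\kappa,\qquad \dim g_2\le\binom m2+m,\qquad
\dim g_3\le\binom m3+(m+\varepsilon)\kappa .
\]
Together with \eqref{high}, this yields
\[
\dim A\le2^m+s+m+(m+2)\binom s2\le2^{m+s-1}+2 .
\]
For $s=2$ the last inequality says that $2m+2\le2^m$, which is true for $m\ge3$. When $s$
increases by one, its left side grows by $1+(m+2)s$ and its right side by
$2^{m+s-1}\ge s(2m+2)$. It therefore holds for all $s\geq2$. As $m+s=n$, the bound is
proved in all cases.

For sharpness, consider
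\[
u_t=e^{u_n}u_{11}+e^{2u_n}u_{22}+\dots+e^{nu_n}u_{nn}.
\]
The functions $1,e^{p_n},\dots,e^{np_n}$ are linearly independent over the polynomials,
so there is no linear direction. The equation admits the $2^{n-1}$ fields
$\bigl(\prod_{i\in I}x_i\bigr)\gen u$, $I\subset\{1,\dots,n-1\}$, which span an abelian
algebra of rank one. Adding $\gen t$ and $\gen n$ gives an abelian algebra of dimension
$2^{n-1}+2$.
\end{proof}

\begin{remark}
Complex directions are needed in Theorem~\ref{thmB}. The equation
$u_t=e^{u_3}(u_{11}+u_{22})+e^{2u_3}u_{33}$ admits $\varphi(x_1,x_2)\gen u$ for every
harmonic function $\varphi$. Its only linear directions are the multiples of
$dx_1\pm i\,dx_2$.
\end{remark}

We now take $n=2$. Three families of equations occur in the classification. The first is
\begin{equation}\label{I}
u_t=a(t,x)u_{xx}+H(t,x,y,u_y)u_{xy}+G(t,x,y,u_y)u_{yy}+K(t,x,y,u_y).
\end{equation}
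In the other two, $F$, $\tilde G$, $\tilde H$ and $\tilde K$ are functions of
$(t,x,u_y)$. They are
\begin{equation}\label{II}
\begin{split}
u_t={}&a(t,x)\,(u_{xx}+2uu_{xy}+u^2u_{yy})+a_x\,(u_x+uu_y)\\
&+\tilde H\,(u_{xy}+uu_{yy})+\tilde Gu_{yy}+\tilde K
\end{split}
\end{equation}
and
\begin{equation}\label{III}
\begin{split}
u_t+B_twu_y={}&F\,(u_{xx}+2\beta wu_{xy}+\beta^2w^2u_{yy}+\beta_xwu_y)\\
&+\tilde H\,(u_{xy}+\beta wu_{yy})+\tilde Gu_{yy}+\tilde K,
\end{split}
\end{equation}
where $B=B(t,x)$, $\beta=B_x$ and $w=u_x/(1-\beta u_y)$. Nondegeneracy is always assumed.
For \eqref{II} it means that $a\tilde G-\tilde H^2/4\ne0$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|p{7.6cm}|p{5.8cm}|}
\hline
No. & Realization of $A_0$ & Equation, or arguments of $F,G,H,K$\\ \hline
1 & $0$ & $t,x,y,u,u_x,u_y$\\ \hline
2 & $\langle\gen u\rangle$ & $t,x,y,u_x,u_y$\\ \hline
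3 & $\langle\gen u,x\gen u\rangle$ & $t,x,y,u_y$\\ \hline
4 & $\{\varphi\gen u:\varphi\in S\}$, \ $\dim S\ge3$ & \eqref{I}\\ \hline
5 & $\langle\gen u,x\gen u,y\gen u\rangle$, extended by any fields $\varphi\gen u$ with
$\varphi_t=F\varphi_{xx}+G\varphi_{yy}+H\varphi_{xy}$ & $t,x,y$ \ (linear equations)\\ \hline
6 & $\langle\gen y,\gen u\rangle$ & $t,x,u_x,u_y$\\ \hline
7 & $\langle\gen y,\gen u,x\gen u+B\gen y\rangle$ & \eqref{III}\\ \hline
8 & $\langle\gen y,\gen u,x\gen u+B\gen y,\varphi\gen u+b\gen y\rangle$, where
$\varphi(t,x)$ and $b(t,x)$ satisfy $\varphi_{xx}\ne0$, $b_x=B_x\varphi_x$ &
\eqref{III}, with $F$ given by \eqref{Fdet} and $F_{u_y}\ne0$\\ \hline
9 & $\langle\gen y\rangle\oplus\{\varphi\gen u:\varphi\in S\}$, \ $\dim S\ge3$ &
\eqref{I}, independent of $y$\\ \hline
10 & $\{\chi\gen y+\chi_x\gen u:\chi\in S\}$, \ $\dim S\ge4$ & \eqref{II}\\ \hline
11 & $\langle\gen x,\gen y,\gen u\rangle$ & $t,u_x,u_y$\\ \hline
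\end{tabular}
\caption{Vertical abelian symmetry algebras for $n=2$. Here $S$ is any space of solutions
of $\varphi_t=a(t,x)\varphi_{xx}$ that contains $1$ and $x$. Equivalences between
different parameter functions within a row are not factored out.}\label{tab}
\end{table}

\begin{theorem}\label{thmC}
Every equation \eqref{eq2}, together with an abelian symmetry algebra $A$, is locally
equivalent to a case of Table~\ref{tab}. Either $A=A_0$, or
$A=\langle\gen t\rangle\oplus A_0$ and all functions in that row are independent of $t$.
The latter is impossible in row~8. Conversely, each listed equation admits the listed
algebra.
\end{theorem}

\begin{proof}
We start from Lemma~\ref{canon}. If $A\ne A_0$, all further transformations below are
independent of $t$. Rank $r=0$ gives row~1. For $r=3$, equation \eqref{S2} makes every
$f$ constant, which gives row~11.

Let $r=1$. The values $k=0$ and $k=2$ in Lemma~\ref{rank1} give rows 2 and 5. If $k=1$,
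the coefficients depend on $(t,x,y,u_y)$, and the only remaining condition is
$\varphi_t=F\varphi_{xx}$. If every $\varphi$ has $\varphi_{xx}=0$, we get row~3.
Otherwise $F=\varphi_t/\varphi_{xx}$ is a function $a(t,x)$, and we get row~4.

Let $r=2$. Write $p=u_y$, $q=u_x$ and $Q=b(t,x)\gen y+\varphi(t,x)\gen u$, and put
$\sigma=\varphi_x-b_xp$. The determining equations are
\begin{equation}\label{det2}
\sigma F_q=0,\quad \sigma H_q=2b_xF,\quad \sigma G_q=b_xH,\quad
\varphi_t-b_tp=F(\varphi_{xx}-b_{xx}p)+\sigma K_q .
\end{equation}
If $\sigma=0$ for all $Q$, then $b$ and $\varphi$ are constant, and we get row~6.
Otherwise, after replacing $u$ by $u+y$ if necessary, some $Q$ has $\varphi_x\ne0$. Take
this $\varphi$ as the new $x$, so that $x\gen u+B\gen y\in A_0$. For this field,
\eqref{det2} integrates to
\[
F=F(t,x,p),\quad H=2\beta wF+\tilde H,\quad G=\beta^2w^2F+\beta w\tilde H+\tilde G,\quad
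K=(\beta_xF-B_t)pw+\tilde K,
\]
which is \eqref{III}.

For any other $Q$, the second and third equations in \eqref{det2} reduce to
$F(b_x-\beta\varphi_x)=H(b_x-\beta\varphi_x)=0$. By nondegeneracy, the system
\eqref{det2} is thus equivalent to $b_x=\beta\varphi_x$ together with
\begin{equation}\label{Fdet}
(1-\beta u_y)\,\varphi_{xx}\,F=\varphi_t-(b_t-B_t\varphi_x)\,u_y .
\end{equation}
The solutions with $\varphi_{xx}=0$ form exactly the algebra in row~7. Suppose that $A_0$
is larger. Then $F=(a+cp)/(1-\beta p)$ for some functions $a,c$ of $(t,x)$. Every
$Q\in A_0$ satisfies
\[
\varphi_t=a\psi,\qquad b_t=B_t\varphi_x-c\psi,\qquad b_x=\beta\varphi_x,\qquad
\text{where }\psi=\varphi_{xx}.
\]
The compatibility condition $b_{xt}=b_{tx}$ is
\begin{equation}\label{comp}
(\beta a+c)\psi_x+(\beta a_x+c_x-B_t)\psi=0 .
\end{equation}

Assume first that $\beta a+c\ne0$, which means that $F_p\ne0$. Then \eqref{comp} and
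$\psi_t=(a\psi)_{xx}$ determine $\psi$ up to a constant factor. Hence $\dim A_0=4$, and
we get row~8. Here $A=A_0$, because independence of $t$ would give $a=c=0$.

Now assume that $c=-\beta a$. Then $F=a$, and \eqref{comp} gives $B_t=-a\beta_x$. If
$\beta_x=0$, then $\beta$ and $b-\beta\varphi$ are constants. The change $y'=y-\beta u$
and the case $r=1$ then give row~9.

If $\beta_x\ne0$, put
\[
x'=\beta(t,x),\qquad y'=\beta u-y,\qquad u'=u,\qquad \chi=\beta\varphi-b .
\]
We have $\chi_x=\beta_x\varphi$ and $\chi_t=\beta_t\varphi+a\beta_x\varphi_x$. In the new
variables, therefore,
\[
Q=\chi\gen{y'}+\chi_{x'}\gen{u'},\qquad \chi_{t'}=a'\chi_{x'x'},\qquad a'=a\beta_x^2,
\]
and $F'=a'$ by \eqref{symb}. The fields $-\gen y$ and $\gen u$ correspond to $\chi=1$ and
$\chi=x'$. Drop the primes and put $v=u_x+uu_y$. Since $F=a$, the equation can be written
in the form \eqref{II}, with $\tilde G,\tilde H,\tilde K$ depending for the moment on
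$(t,x,y,u,v,u_y)$. The prolongation of $Q$ annihilates $u_y$, $u_{yy}$ and
$u_{xy}+uu_{yy}$, and it acts by
\[
v\mapsto\chi_{xx},\qquad u_t\mapsto\chi_{xt}-\chi_tu_y,\qquad
u_{xx}+2uu_{xy}+u^2u_{yy}\mapsto\chi_{xxx}-\chi_{xx}u_y .
\]
When $\chi_t=a\chi_{xx}$, it therefore annihilates
$u_t-a(u_{xx}+2uu_{xy}+u^2u_{yy})-a_xv$. So $Q$ is a symmetry if and only if
$\chi\gen y+\chi_x\gen u+\chi_{xx}\gen v$ annihilates $\tilde G$, $\tilde H$ and
$\tilde K$. Taking $\chi=1$, $\chi=x$ and an element with $\chi_{xx}\ne0$, we see that
these functions depend only on $(t,x,u_y)$. This is row~10.

In each case we solved the full determining system, which also proves the converse.
\end{proof}

\begin{theorem}\label{thmD}
For equations \eqref{eq2} the following statements hold locally.
\begin{enumerate}
\item[(a)] An equation admits an abelian symmetry algebra of dimension at least five if
and only if it is equivalent to a linear equation, to \eqref{I}, or to \eqref{II}.
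\item[(b)] It admits an abelian symmetry algebra of rank one and dimension at least three
if and only if it is equivalent to a linear equation or to \eqref{I}.
\item[(c)] Each of these equations admits an infinite-dimensional abelian symmetry algebra.
\item[(d)] An equation \eqref{I} is linearizable if and only if it is already linear,
that is, $H_{u_y}=G_{u_y}=K_{u_yu_y}=0$. No equation \eqref{II} is linearizable.
\end{enumerate}
\end{theorem}

\begin{proof}
Even with $\gen t$ adjoined, dimension five is reached only in rows 4, 5, 9 and 10 of
Table~\ref{tab}. Rank one with dimension at least three occurs only in rows 4 and 5. Near
a generic point, the solutions of $\varphi_t=a\varphi_{xx}$ realize all spatial jets.
This follows from Lemma~\ref{CK} if $a\ne0$, and it is evident if $a\equiv0$. Together
with Lemma~\ref{CK} for linear equations, this proves (a), (b) and (c).

For (d), consider first any equation whose symbol does not depend on $p$. Its symmetries
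preserve the linear directions, and hence the line field $\langle\gen u\rangle$. By
\eqref{symb}, every vertical symmetry therefore satisfies
\begin{equation}\label{kill}
\xi^i_u=0,\qquad Q(F^{ij})=\xi^i_kF^{kj}+\xi^j_kF^{ik}.
\end{equation}
If the equation is linear, this says that $\xi$ is, for each $t$, a Killing field of the
metric inverse to $(F^{ij})$. A Killing field with zero $1$-jet at a point vanishes
\cite{Kob}.

Now suppose that \eqref{I} or \eqref{II} becomes linear in coordinates
$(\bar t,\bar x,\bar y,\bar u)$, and let $\Lambda=\langle\gen{\bar u}\rangle$. By the
preceding paragraph, a vertical symmetry whose spatial $1$-jet vanishes at a point is
tangent to $\Lambda$ on the time slice through that point. Fix a generic point, with
coordinates $t_0$ and $x_0$.

For \eqref{II}, take solutions $\chi_1,\chi_2$ such that $\chi_1(t_0,\cdot)$ and
$\chi_2(t_0,\cdot)$ vanish at $x_0$ to the exact orders $3$ and $4$. Both corresponding
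symmetries must be tangent to $\Lambda$ on the slice $t=t_0$. This is impossible, because
the Wronskian $\chi_1\chi_{2,x}-\chi_2\chi_{1,x}$ is not identically zero there.

For \eqref{I}, take $\varphi$ vanishing to the exact order $2$. It follows that
$\Lambda=\langle\gen u\rangle$ on the slice, and hence everywhere, as the point was
generic. Thus $\bar x$ and $\bar y$ do not depend on $u$. Write $\bar u=U(t,x,y,u)$. Then
$\gen u=U_u\gen{\bar u}$ and $x\gen u=xU_u\gen{\bar u}$ are symmetries of the linear
equation. For a symmetry $\eta\gen{\bar u}$ of a linear equation, the terms quadratic and
linear in the gradient in the determining equation give
\[
\eta_{\bar u\bar u}=0,\qquad \bar F^{ij}\eta_{j\bar u}=0 .
\]
Hence $\eta_{\bar u}$ depends only on $t$. For $\eta=U_u$, both $\eta_{\bar u}$ and
$x\eta_{\bar u}$ have this property, so $\eta_{\bar u}=0$. Thus $U$ is affine in $u$, and
the original equation was linear.
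\end{proof}

In particular, neither \eqref{ex1} nor \eqref{ex2} is linearizable.

\begin{remark}
The family \eqref{II} cannot be omitted from Theorem~\ref{thmD}(a). For equation
\eqref{ex2}, the components $11$, $12$ and $22$ of \eqref{kill} show that every vertical
symmetry has the form
\[
\alpha(t)\gen x+\chi(t,x)\gen y+\chi_x\gen u .
\]
If two nonzero fields of this form are pointwise proportional, the factor is a function
$\mu(t)$. If $Q$ and $\mu(t)Q$ are both symmetries, then $\mu'(t)$ times the
characteristic of $Q$ vanishes, so $\mu$ is constant. The same applies to proportional
symmetries with $\tau\ne0$, whose factor is $\tau_2(t)/\tau_1(t)$. Hence \eqref{ex2} has
no two-dimensional symmetry algebra of rank one. It is therefore equivalent neither to
\eqref{I} nor to a linear equation.
\end{remark}

The dimension criterion of \cite{BC} does hold under additional hypotheses.

\begin{corollary}
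Let \eqref{eq2} admit an abelian symmetry algebra $A$ with $\dim A\ge5$. The equation is
linearizable in each of the following cases:
\begin{enumerate}
\item[(a)] $d_2(A)\ge5$;
\item[(b)] $FG-H^2/4>0$ and $A\ne A_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Case (a) is Theorem~\ref{thmA}. In rows 4, 9 and 10 of Table~\ref{tab}, independence of
$t$ forces $a=0$, and then $FG-H^2/4<0$. The sign of this quantity is invariant by
\eqref{symb}. So only row~5 is possible in case (b).
\end{proof}

\section{Conclusion and future work}

For $n\geq2$, an abelian symmetry algebra of arbitrarily large dimension need not make an
equation \eqref{eq} linearizable. The number of independent spatial $2$-jets does decide
linearizability, with the sharp threshold $n(n+1)/2+2$. The dimension alone forces a
linear direction from $2^{n-1}+3$ on, or from $2^{n-1}+1$ on in rank one. For $n=2$ the
equations reaching these thresholds are the linear ones and the families \eqref{I} and
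\eqref{II}, the last of which does not occur in rank one.

For $n\ge3$, Theorem~\ref{thmB} gives a pointwise condition on the symbol and not a normal
form. Two natural next problems are to find the analogues of \eqref{I} and \eqref{II} for
$n\geq3$, and to find the dimension beyond which an abelian symmetry algebra must extend
to an infinite-dimensional one.

\end{document}
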